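\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CAR}{\mathbf{M}}
\newcommand{\Free}{\mathbf{P}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\va}{\vec a}
\newcommand{\vb}{\vec b}
\newcommand{\vu}{\vec u}
\newcommand{\vv}{\vec v}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nuc}{\operatorname{Nuc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
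\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Effective Kirchberg theorems]{Effective Kirchberg theorems for nuclear and exact \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every computable presentation of a unital nuclear \cstar-algebra embeds computably into $\Ot$ with a computable conditional expectation. This strengthens the main theorem of Eagle, Goldbring, McNicholl, and Miller on effective nuclearity and answers their main question. We give a version without a unit, and a version for c.e.\ presentations: the nuclear ones are exactly the computable images of computable nuclear ones.

We then characterize the presentations that embed computably into $\Ot$. Unlike nuclearity, exactness is not automatically effective. The halting set computes an embedding of any computably presented exact algebra, and there is such an algebra all of whose copies in $\Ot$ compute the halting set. Finally, nuclearity is $\Pi^0_2$-complete for both computable and c.e.\ presentations, while exactness is $\Pi^0_3$-complete for computable presentations.
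\end{abstract}
\maketitle

\section{Introduction}

A unital \cstar-algebra $A\subseteq B(H)$ is \emph{exact} if its inclusion into $B(H)$ can be approximated pointwise by compositions $A\to M_n\to B(H)$ of unital completely positive (ucp) maps. It is \emph{nuclear} if the second map can be chosen with values in $A$. For separable algebras, Kirchberg gave concrete descriptions of both classes \cite{KirchbergCAR,KP}. The exact algebras are the subalgebras of the Cuntz algebra $\Ot$, and also the quotients of subalgebras of the CAR algebra. The nuclear algebras are the ranges of conditional expectations on $\Ot$.

This paper determines the effective content of these descriptions. We work with presentations in the sense of Fox \cite{Fox}. A \emph{presentation} $A^\#$ is given by a generating sequence of \emph{special points}, and the rational $*$-polynomials in these are its \emph{generated points}. It is \emph{computable} if their norms can be computed, and \emph{c.e.} if their norms can be effectively approximated from above.

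Eagle, Goldbring, McNicholl, and Miller \cite{EGMM} call $A^\#$ \emph{effectively nuclear} if an algorithm produces computable ucp approximations $A^\#\to M_n\to A^\#$ of the identity, to any given accuracy on any given tuple. Their main theorem says that this holds exactly when $A^\#$ is computable and $A$ is nuclear. They call $A^\#$ \emph{effectively Kirchberg nuclear} if there are a computable embedding $\iota:A^\#\to\Ot$ and a computable ucp map $E:\Ot\to A^\#$ with $E\circ\iota=\id$. They verify this stronger property for computable presentations of simple nuclear algebras, commutative algebras, AF algebras, and certain group algebras, and ask whether it always holds \cite[Question A]{EGMM}. It does.

\begin{theoremA}[Theorems \ref{thm:nuclear} and \ref{thm:nonunital}]
For a presentation $A^\#$ of a unital \cstar-algebra, the following are equivalent:
\begin{enumerate}
\item $A^\#$ is computable and $A$ is nuclear;
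\item $A^\#$ is effectively nuclear;
\item $A^\#$ is effectively Kirchberg nuclear.
\end{enumerate}
The embedding and the expectation can be computed from a unital index for $A^\#$. With $\Ot\otimes\K$ in place of $\Ot$, the equivalence of $(1)$ and $(3)$ holds without a unit, uniformly in an index for the presentation alone.
\end{theoremA}

The proof places $A$ inside a simple Toeplitz--Pimsner algebra studied by Kumjian \cite{Kumjian}. One computable faithful state is enough to write down relations for this algebra and to compute its vacuum expectation.

Effective nuclearity forces a presentation to be computable, so an analogue for c.e.\ presentations must take a different form. It comes from the CAR algebra $\CAR$.

\begin{theoremB}[Theorem \ref{thm:cover}]
Let $A^\#$ be a c.e.\ presentation. Then $A$ is nuclear if and only if there is a computable ucp map $\CAR\to A^\#$ whose restriction to some nuclear computable subalgebra of $\CAR$ is a $*$-homomorphism onto $A$.
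\end{theoremB}

Theorem A suggests that Kirchberg's embedding theorem might be effective for all exact algebras. We first identify the presentations for which it is. Effective exactness (Definition \ref{def:exact}) asks for an algorithm that finds the matrices in the approximations $A\to M_n\to B(H)$.

\begin{theoremC}[Theorem \ref{thm:embedding}]
For a presentation $A^\#$, the following are equivalent:
\begin{enumerate}
\item $A^\#$ embeds computably into $\Ot$;
\item $A$ is exact and $A^\#\otimes_{\min}C^*(\F_\infty)$ is computable;
\item $A^\#$ is effectively exact.
\end{enumerate}
\end{theoremC}

Theorem \ref{thm:subquotient} is the corresponding result for subquotients of $\CAR$. Conditions (1)--(3) can fail for a computable presentation of an exact algebra, even if one is free to change the presentation.

\begin{theoremD}[Corollary \ref{cor:jump}, Theorem \ref{thm:counter}]
Every computable presentation of an exact \cstar-algebra has a $\emptyset'$-computable embedding into $\Ot$. There is a computably presented exact \cstar-algebra $A$ such that, for $X\subseteq\N$, some $X$-computable sequence in $\Ot$ generates a copy of $A$ if and only if $X\ge_T\emptyset'$.
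\end{theoremD}

The closest earlier results on uniformity in the embedding theorem are the Borel version of Farah, Toms, and T\"ornquist \cite[Section 6]{FTT} and the embeddings of continuous fields by Kirchberg and Phillips \cite{KP}, whose perturbation technique we use.

Our methods also determine the relevant index sets. It is shown in \cite{EGMM} that nuclearity is $\Pi^0_2$ for computable presentations and $\Pi^0_2$-hard for c.e.\ presentations. The two missing bounds are Questions 6.2 and 6.11 there.

\begin{theoremE}[Theorems \ref{thm:pi2} and \ref{thm:pi3}]
Nuclearity is $\Pi^0_2$-complete within the class of computable presentations, and also within the class of c.e.\ presentations. Exactness is $\Pi^0_3$-complete within the class of computable presentations.
\end{theoremE}

Sections \ref{sec:kirch} through \ref{sec:complete} prove Theorems A through E, in that order. We refer to \cite{BO} for standard \cstar-algebra theory.

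\subsection*{Conventions}
Unless we say otherwise, \cstar-algebras are nonzero and unital, inclusions and $*$-homomorphisms are unital, and the unit is a computable point of each presentation. A \emph{unital index} includes an index for this point. Algebras other than $B(H)$ and infinite products are separable. The symbol $\otimes$ denotes the minimal tensor product, presented by the special points of its factors. For tuples, $\|\va\|:=\max_i\|a_i\|$.

The algebras $\Ot$, $\CAR=\overline{\bigcup_nM_{2^n}}$, $\Free:=C^*(\F_\infty)$, and the compact operators $\K$ carry their standard presentations, which are computable. A \emph{computable subalgebra} is one generated, and presented, by a uniformly computable sequence of points.

We use the following properties of a c.e.\ presentation $A^\#$ without comment.
\begin{itemize}
\item The condition $\|x\|<r$ on a computable point $x$ and a rational $r$ is c.e.
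\item By polynomial approximation, functional calculus is effective for self-adjoint computable points and self-adjoint matrices of computable points.
\item The unitary group has a uniformly computable dense sequence: take $x(x^*x)^{-1/2}$ for generated points $x$ with $\|x^*x-1\|,\|xx^*-1\|<1/2$. We denote this sequence by $u_1,u_2,\dots$ and put $\vu_{\le k}:=(u_1,\dots,u_k)$.
\item If a uniformly computable sequence generates $A$, then polynomials in it that approximate a given generated point can be found by search. Hence computability of a $*$-homomorphism can be checked on such a sequence, and a computable isomorphism onto $A^\#$ has a computable inverse.
\end{itemize}

\section{Effective Kirchberg nuclearity}\label{sec:kirch}

\subsection{General tools}

\begin{fact}[{\cite[Theorem 3.3]{Fox}}]\label{fact:fox}
A presentation is c.e.\ if and only if it is the standard presentation of the universal \cstar-algebra for a c.e.\ set of rational relations $\|p(\vec x)\|\le r$. Both directions are uniform.
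\end{fact}

An equation between computable points amounts to a c.e.\ set of such relations. It also follows that the maximal tensor product of two c.e.\ presentations is c.e.

\begin{fact}[{\cite[Corollaries 2.7 and 2.9]{EGMM}}]\label{fact:range}
Let $A^\#$ be computable and let $\va$ be a tuple of generated points. The following hold uniformly in all the data.
\begin{enumerate}
\item The set $K_{\va,n}:=\{\Phi(\va):\Phi:A\to M_n\text{ ucp}\}$ is computably compact.
\item Given a rational $\vb$ at distance less than a rational $\delta$ from $K_{\va,1}$, one can find a computable state $\omega$ with $\|\omega(\va)-\vb\|<\delta$.
\end{enumerate}
\end{fact}

By (1), we can enumerate the inputs of (2). This gives a uniformly computable weak$^*$-dense sequence of states $(\omega_j)_{j\ge1}$. Thus we can find, uniformly, a \emph{computable faithful state}, namely $\sum_j2^{-j}\omega_j$.

\begin{fact}\label{fact:O2}
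\leavevmode
\begin{enumerate}
\item Every exact \cstar-algebra embeds into $\Ot$ \cite[Section 2]{KP}.
\item If $B$ is simple and nuclear, then $B\otimes\Ot\cong\Ot$ \cite[Section 3]{KP}.
\item Any two $*$-homomorphisms $\Ot\to\Ot$ are approximately unitarily equivalent \cite[Theorem 3.6]{Rordam}.
\item Every ucp map $\Ot\to\Ot$ is a point-norm limit of maps $x\mapsto s^*xs$, where $s\in\Ot$ is an isometry \cite[Proposition 1.7]{KP}.
\end{enumerate}
\end{fact}

We need the computable categoricity of $\Ot$ \cite[Theorem 4.4]{EGMM} in a uniform form that covers c.e.\ presentations. The Baire category argument of \cite{EGMM} gives this, as we now check.

\begin{lemma}\label{lem:categorical}
From a unital index for a c.e.\ presentation $D^\#$ of an algebra $D\cong\Ot$, one can compute an isomorphism $\Ot\to D^\#$ and its inverse. In particular, $D^\#$ is computable.
\end{lemma}

\begin{proof}
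A Cuntz pair is a row $r=(r_1,r_2)$ with $r^*r=1_2$ and $rr^*=1$. Consider the rows $x$ of generated points with $\|x^*x-1_2\|,\|xx^*-1\|<1/2$. The rows $x(x^*x)^{-1/2}$ form a uniformly computable list that is dense in the closed set of Cuntz pairs. By Fact \ref{fact:O2}(3), the unitary conjugates of a generating pair are also dense in this set.

Let $(y_m)$ list each generated point infinitely often. Start with any listed pair $r^{(0)}$ and $\epsilon_0=1$. At stage $m$, search for a listed pair $r^{(m+1)}$, a rational $*$-polynomial $p_m$, and a rational $\epsilon_{m+1}\in(0,\epsilon_m/2)$ with
\[
\|r^{(m+1)}-r^{(m)}\|+\epsilon_{m+1}<\epsilon_m,\qquad
\|p_m(r^{(m+1)})-y_m\|+L_m\epsilon_{m+1}<2^{-m}.
\]
Here $L_m$ is a Lipschitz constant for $p_m$ on pairs of contractions, computed from its coefficients. The conditions are c.e., and they can be met because generating pairs are dense. The limit $r$ is a computable Cuntz pair with $\|p_m(r)-y_m\|<2^{-m}$ for all $m$. It therefore generates $D$ and defines the required isomorphism.
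\end{proof}

\subsection{The unital case}

Let $\omega$ be a faithful state on $A$. Let $T(A,\omega)$ be the universal \cstar-algebra generated by a unital $*$-homomorphic image of $A$ and elements $t_0,t_1,\dots$ with
\begin{equation}\label{eq:toeplitz}
t_i^*at_j=\delta_{ij}\,\omega(a)1\qquad(a\in A).
\end{equation}
A \emph{word of length $m$} is a product $a_0x_1a_1\cdots x_ma_m$, where $a_l\in A$ and each $x_l$ is some $t_j$ or $t_j^*$. It is \emph{reduced} if no starred $x_l$ is followed by an unstarred $x_{l+1}$.

\begin{lemma}\label{lem:toeplitz}
The algebra $T(A,\omega)$ is simple, contains $A$, and is nuclear if $A$ is. There is a conditional expectation $E_0:T(A,\omega)\to A$ that vanishes on reduced words of positive length.
\end{lemma}

\begin{proof}
Let $\pi:A\to B(H)$ be the direct sum of countably infinitely many copies of the GNS representation of $\omega$, with cyclic vectors $\xi_j$. Consider the Hilbert $A$-module $Y=H\otimes_\C A$ with left action $\pi\otimes1$.

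Given elements satisfying \eqref{eq:toeplitz}, the map $\pi(a)\xi_j\otimes b\mapsto at_jb$ preserves inner products and both module actions. It thus extends to a Toeplitz representation of $Y$. Conversely, in any unital Toeplitz representation the images of the vectors $\xi_j\otimes1$ satisfy \eqref{eq:toeplitz}. By Pimsner's universal property \cite[Theorem 3.4]{Pimsner}, $T(A,\omega)$ is the Toeplitz--Pimsner algebra of $Y$, with the $t_j$ acting as creation operators on the Fock module $A\oplus Y\oplus Y^{\otimes2}\oplus\cdots$.

Kumjian \cite[Proposition 2.1 and Theorem 2.8]{Kumjian} proved that this algebra is simple whenever $\pi$ is faithful and $\pi(A)$ contains no nonzero compact operator, as is the case here. The Toeplitz--Pimsner algebra of any correspondence over a nuclear algebra is nuclear \cite[Theorem 4.6.25]{BO}.

Let $E_0$ be compression to the summand $A$. A reduced word of positive length either annihilates this summand or maps it into a summand of positive degree, so $E_0$ vanishes on it.
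\end{proof}

\begin{theorem}\label{thm:nuclear}
For a presentation $A^\#$, the following are equivalent:
\begin{enumerate}
\item $A^\#$ is computable and $A$ is nuclear;
\item $A^\#$ is effectively nuclear;
\item $A^\#$ is effectively Kirchberg nuclear.
\end{enumerate}
The maps in $(3)$ can be computed from a unital index for $A^\#$.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is \cite[Theorem 3.5]{EGMM}. Condition (3) implies (1) because embeddings are isometric and $\id_A$ factors through $\Ot$ by ucp maps.

Assume (1). Find a computable faithful state $\omega$ and put $T:=T(A,\omega)$. Present $T$ by the special points of $A^\#$ and the $t_j$. It suffices to impose \eqref{eq:toeplitz} for generated points $a$ and for $a=1$. Hence $T^\#$ is c.e.\ by Fact \ref{fact:fox}, and so is $T^\#\otimes\Ot$. Lemma \ref{lem:toeplitz} and Fact \ref{fact:O2}(2) give $T\otimes\Ot\cong\Ot$. By Lemma \ref{lem:categorical}, we can compute an isomorphism $\alpha:T^\#\otimes\Ot\to\Ot$ and its inverse.

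The expectation $E_0$ is computable. Indeed, a generated point of $T^\#$ is given as a linear combination of words. If a word is not reduced, \eqref{eq:toeplitz} rewrites it as a computable scalar times a shorter word. After finitely many steps all words are reduced, and $E_0$ keeps just those of length zero.

Fix a computable state $\chi$ on $\Ot$. Then $\iota(a):=\alpha(a\otimes1)$ and $E:=(E_0\otimes\chi)\circ\alpha^{-1}$ are computable, and $E\circ\iota=\id$. Every step was uniform.
\end{proof}

For example, the theorem applies to $C^*(G)^\#$ for every computable presentation of an amenable group $G$, since $C^*(G)^\#$ is then computable \cite[Corollary 3.22]{Fox}. Thus the dynamical hypotheses in \cite[Theorem E]{EGMM} can be dropped.

\subsection{Dropping the unit}

Theorem \ref{thm:nuclear} is not uniform without an index for the unit; see the end of \cite[Section 3]{EGMM}. Stabilizing removes this dependence. In this subsection, algebras and maps need not be unital.

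Let $A^+$ be $A$ with a new unit adjoined. If $A^\#$ is c.e., then so is the induced presentation of $A^+$, uniformly, by Fact \ref{fact:fox}. The same holds for computability. Indeed, if $x=a+\lambda1$, then $y:=x^*x-|\lambda|^21$ lies in $A$ and has $0$ in its spectrum, so $\|x\|^2=|\lambda|^2+\|y_+\|$.

\begin{theorem}\label{thm:nonunital}
A presentation $A^\#$ is a computable presentation of a nuclear \cstar-algebra if and only if there is a computable embedding $A^\#\to\Ot\otimes\K$ with a computable, completely positive, contractive left inverse. Both maps can be computed from an index for $A^\#$.
\end{theorem}

\begin{proof}
The backward direction is as before. For the forward direction, apply Theorem \ref{thm:nuclear} to $A^+$ and tensor with $\K$. It remains to find such maps with $A^+\otimes\K$ in place of $\Ot\otimes\K$.

Let $(a_j)_{j\ge1}$ list the generated points. Then $h:=\sum_j2^{-j}a_j^*a_j/(1+\|a_j\|^2)$ is a computable strictly positive contraction in $A$. Hence $e_N:=1-(1-h)^N$ is an increasing approximate unit for $A$. Let $V_N$ be the column with entries $(h(1-h)^n)^{1/2}\in A$ for $n<N$ and zeros thereafter. Then $V_N^*V_N=e_N$, and for $N'\ge N$ we have
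\[
\|(V_{N'}-V_N)a\|^2\le\|a^*(1-e_N)a\|.
\]
The right side is computable and tends to $0$. So $j(a):=\lim_NV_NaV_N^*$ defines a computable map $A^\#\to A^+\otimes\K$. It is a $*$-homomorphism because $ae_Nb\to ab$.

Put $F(y):=\lim_NV_N^*yV_N\in A$. On a finite matrix $y$, this sequence is constant once $N$ exceeds the size of $y$. Thus $F$ is a computable completely positive contraction. Finally, $F(j(a))=\lim_Ne_Nae_N=a$.
\end{proof}

\section{Nuclearity for c.e.\ presentations}\label{sec:ce}

Fact \ref{fact:range} is not available for c.e.\ presentations, so we will compute only maps \emph{into} $A$. That such maps detect nuclearity is the one-way approximation property of Ozawa and Sato \cite[Theorem 5.1]{Sato}. Our construction is modelled on Kirchberg's subquotient theorem \cite{KirchbergCAR}. We use the following standard results; see \cite[Chapters 1, 3, 9, and 10]{BO}.

\begin{fact}\label{fact:exact}
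\leavevmode
\begin{enumerate}
\item Exactness passes to subalgebras, quotients, and closures of increasing unions. Nuclearity passes to hereditary subalgebras, quotients, and extensions.
\item If $J$ is an ideal of an exact algebra $B$, then for every $C$ the kernel of $B\otimes C\to(B/J)\otimes C$ is $J\otimes C$.
\item If a ucp map $\Phi$ sends contractions $b_i$ to unitaries, then $\Phi(xyx')=\Phi(x)\Phi(y)\Phi(x')$ for all $y$ and all $x,x'\in C^*(1,b_1,b_2,\dots)$.
\end{enumerate}
\end{fact}

\subsection{Correcting a corner}

Estimates like the next one appear in work of L.~G.~Brown \cite{LBrown} and Kirchberg \cite{KirchbergCAR}. We include a proof with an explicit constant.

\begin{lemma}\label{lem:corner}
Let $V:K\to H$ be an isometry of finite-dimensional Hilbert spaces. Let $b\in B(H)$ and $c\in B(K)$ be contractions with $\|V^*bV-c\|\le\delta$. Then there is a contraction $b'$ with $V^*b'V=c$ and $\|b'-b\|\le8\sqrt\delta$.
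\end{lemma}

\begin{proof}
Suppose first that $b$ and $c$ are positive, and put $c_0:=V^*bV$. By polar decomposition, there are isometries $v_1,v_2:K\to H$ with $b^{1/2}V=v_1c_0^{1/2}$ and $(1-b)^{1/2}V=v_2(1-c_0)^{1/2}$. Define isometries into $H\oplus H$ by
\[
W:=\begin{pmatrix}b^{1/2}\\(1-b)^{1/2}\end{pmatrix},\qquad
U:=\begin{pmatrix}v_1c^{1/2}\\v_2(1-c)^{1/2}\end{pmatrix}.
\]
The inequality $\|x^{1/2}-y^{1/2}\|\le\|x-y\|^{1/2}$ gives $\|U-WV\|\le\sqrt{2\delta}$. Set
\[
W':=UV^*+(1-UU^*)W(1-VV^*).
\]
The two summands have orthogonal supports and orthogonal ranges, so $W'$ is a contraction. Also $W'V=U$. Since $U^*W(1-VV^*)=(U-WV)^*W(1-VV^*)$, we have
\[
\|W'-W\|=\|(U-WV)V^*-UU^*W(1-VV^*)\|\le2\sqrt{2\delta}.
\]
Let $Q$ be the projection onto $H\oplus0$, so that $W^*QW=b$ and $U^*QU=c$. Then $b':=W'^*QW'$ is a positive contraction with $V^*b'V=c$ and $\|b'-b\|\le4\sqrt{2\delta}$.

In general, apply the positive case to $V\oplus V$, $\frac12\left(\begin{smallmatrix}1&b\\b^*&1\end{smallmatrix}\right)$, and $\frac12\left(\begin{smallmatrix}1&c\\c^*&1\end{smallmatrix}\right)$, with $\delta/2$ in place of $\delta$. If $S$ is the resulting positive contraction, take $b'$ to be the upper right entry of $2S-1$.
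\end{proof}

\begin{lemma}\label{lem:step}
Suppose that either $A$ is exact and $A\subseteq\mathcal N=B(H)$, or $A$ is nuclear and $\mathcal N=A$. Let $u_1,\dots,u_{k+1}\in A$ be unitaries, where $k\ge0$. Let $\psi:M_{2^n}\to\mathcal N$ be ucp, and let $b_1,\dots,b_k\in M_{2^n}$ be contractions with $\|\psi(b_i)-u_i\|<\delta$.

For every $\eta>0$, there are $n'>n$, a ucp map $\psi':M_{2^{n'}}\to\mathcal N$, and rational $b'_1,\dots,b'_{k+1}\in M_{2^{n'}}$ of norm less than $1$ such that
\[
\|\psi'(b_i')-u_i\|<\eta\quad(i\le k+1),\qquad\|b_i'-b_i\|<8\sqrt\delta\quad(i\le k).
\]
In the nuclear case we can also arrange that $\|\psi'|_{M_{2^n}}-\psi\|<\eta$.
\end{lemma}

\begin{proof}
Choose ucp maps $\phi:\mathcal N\to M_m$ and $\theta:M_m\to\mathcal N$ with $\|\theta\phi(u_i)-u_i\|<\eta$ for all $i$. In the exact case this uses Arveson's extension theorem. In the nuclear case, require also that $\|\theta\phi\psi-\psi\|<\eta$.

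Take a Stinespring dilation of $\phi\psi$ and enlarge its multiplicity to a power of $2$. This gives $n'>n$ and an isometry $V:\C^m\to\C^{2^{n'}}$ with $\phi\psi(x)=V^*xV$ for $x\in M_{2^n}\subseteq M_{2^{n'}}$. Put $\psi'(x):=\theta(V^*xV)$, which extends $\theta\phi\psi$.

For $i\le k$ we have $\|V^*b_iV-\phi(u_i)\|<\delta$. Lemma \ref{lem:corner} gives contractions $b_i'$ with $V^*b_i'V=\phi(u_i)$ and $\|b_i'-b_i\|<8\sqrt\delta$. Put $b'_{k+1}:=V\phi(u_{k+1})V^*$. The required inequalities hold and are strict, so we may perturb the $b_i'$ to rational matrices of norm less than $1$.
\end{proof}

\subsection{Computable nuclear covers}

\begin{proposition}\label{prop:search}
There is a procedure, uniform in a unital index for a c.e.\ presentation $A^\#$, which runs in stages and completes every stage if and only if $A$ is nuclear. In that case it computes a ucp map $E:\CAR\to A^\#$ and a sequence of contractions $b_i\in\CAR$ with $E(b_i)=u_i$.
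\end{proposition}

\begin{proof}
We first list a dense set of computable ucp maps $M_m\to A^\#$. Let $w$ be an $m\times m$ matrix of generated points such that $h:=\sum_j(w^*w)_{jj}$ satisfies $\|h-1\|<1/2$. List the map $e_{jl}\mapsto h^{-1/2}(w^*w)_{jl}h^{-1/2}$. By Choi's criterion these maps are ucp, and they are dense among the ucp maps.

Start with $n_0=0$ and the unital map $\psi_0:\C\to A$. At stage $k\ge1$, search for $n_k>n_{k-1}$, a listed map $\psi_k:M_{2^{n_k}}\to A$, and rational $b^{(k)}_1,\dots,b^{(k)}_k\in M_{2^{n_k}}$ of norm less than $1$ such that
\begin{itemize}
\item $\|\psi_k(b_i^{(k)})-u_i\|<4^{-k}$ for $i\le k$;
\item $\|b_i^{(k)}-b_i^{(k-1)}\|<2^{4-k}$ for $i<k$;
\item $\sum_{j,l}\|\psi_k(e_{jl})-\psi_{k-1}(e_{jl})\|<2^{-k}$, where the $e_{jl}$ are the matrix units of $M_{2^{n_{k-1}}}$.
\end{itemize}
These conditions are c.e. If $A$ is nuclear, each search succeeds by Lemma \ref{lem:step}.

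Conversely, suppose that each search succeeds. The maps $\psi_k$ then converge on each $M_{2^n}$ at a computable rate, and define a computable ucp map $E$. The limits $b_i:=\lim_kb_i^{(k)}$ are uniformly computable contractions with $E(b_i)=u_i$. By Fact \ref{fact:exact}(3), $E$ restricts to a $*$-homomorphism from $B_0:=C^*(1,b_1,b_2,\dots)$ onto $A$. Let $J$ be its kernel. For any $C$, the ucp map
\[
E\otimes\id:\CAR\otimes C=\CAR\otimes_{\max}C\to A\otimes_{\max}C
\]
restricts to a $*$-homomorphism on $B_0\otimes C$ that vanishes on $J\otimes C$. By Fact \ref{fact:exact}(2), it factors through $A\otimes C$. So the minimal and maximal norms on $A\odot C$ agree, and $A$ is nuclear.
\end{proof}

\begin{lemma}\label{lem:kernel}
The kernel of a computable $*$-homomorphism $\pi$ between c.e.\ presentations has a uniformly computable dense sequence.
\end{lemma}

\begin{proof}
Let $f_r(t):=1-r/\max(r,t)$. Enumerate the points $xf_r(|x|)$, where $x$ is a generated point and $r>\|\pi(x)\|$ is rational. Each lies in $\ker\pi$ and is within $r$ of $x$. If $x$ is at distance less than $r$ from a given element of $\ker\pi$, then the pair $(x,r)$ is enumerated. Density follows.
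\end{proof}

\begin{theorem}\label{thm:cover}
For a c.e.\ presentation $A^\#$, the following are equivalent:
\begin{enumerate}
\item $A$ is nuclear;
\item there are a computable ucp map $E:\CAR\to A^\#$ and a nuclear computable subalgebra $B\subseteq\CAR$ such that $E|_B$ is a $*$-homomorphism onto $A$;
\item $A^\#$ is the image of a computable presentation of a nuclear \cstar-algebra under a computable $*$-homomorphism.
\end{enumerate}
The data in $(2)$ can be computed from a unital index for $A^\#$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Fact \ref{fact:exact}(1).

Assume (1), and take $E$, $B_0$, and $J$ from the proof of Proposition \ref{prop:search}. Let $D$ be the closed linear span of $J\CAR J$. This is a hereditary subalgebra of $\CAR$, possibly without unit, and it contains $J$. Since $B_0D+DB_0\subseteq D$, the sum $B:=B_0+D$ is a \cstar-algebra with $D$ as an ideal. It is a computable subalgebra by Lemma \ref{lem:kernel}.

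By Fact \ref{fact:exact}(3), $E$ vanishes on $D$. Hence $E|_B$ is a $*$-homomorphism onto $A$ with kernel $J+D=D$. Both $D$ and $A$ are nuclear, so $B$ is nuclear.
\end{proof}

\section{Effective exactness}\label{sec:exact}

\subsection{A distance between tuples}

For $k$-tuples $\vb$ in $B$ and $\va$ in $A\subseteq B(H)$, set
\begin{gather*}
\rho(\vb,\va):=\inf\{\|\Phi(\vb)-\va\|:\Phi:B\to B(H)\text{ ucp}\},\\
\Delta(\va,\vb):=\max\{\rho(\va,\vb),\rho(\vb,\va)\}.
\end{gather*}
This is a ucp variant of the usual completely bounded distance between operator spaces. By Arveson's theorem, $\rho$ does not depend on the faithful representation of $A$, is unchanged when $A$ or $B$ is enlarged, and satisfies the triangle inequality. Thus $\Delta$ is a pseudometric, and it is bounded by the norm distance on tuples from one algebra. By definition, $A$ is exact if and only if every tuple from $A$ is a $\Delta$-limit of tuples of matrices.

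\begin{definition}\label{def:exact}
A presentation $A^\#$ is \textbf{effectively exact} if there is an algorithm which, given a tuple $\va$ of generated points and a rational $\epsilon>0$, returns $n$ and a rational tuple $\vb$ in $M_n$ with $\Delta(\va,\vb)<\epsilon$.
\end{definition}

Such a presentation is computable, since $|\|a\|-\|b\||\le\Delta(a,b)$.

If $\vb$ lies in $M_n$, then $\rho(\va,\vb)$ is the norm distance from $\vb$ to $K_{\va,n}$. By Fact \ref{fact:range}(1), it is computable whenever $A^\#$ is. In particular, $\Delta$ is computable on pairs of matrix tuples. The difficulty lies in bounding $\rho(\vb,\va)$, which we reduce to bounding one tensor norm.

\begin{lemma}\label{lem:certificate}
Suppose that $A^\#\otimes\Free$ is c.e. Consider triples $(\va,\vb,\epsilon)$, where $\va$ is a $k$-tuple of computable points given by indices, $\vb$ is a rational $k$-tuple in some $M_n$ with $\|\vb\|<1$, and $\epsilon\in(0,1)$ is rational. There is a c.e.\ condition $\mathcal C$ on such triples, obtained uniformly, such that
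\[
\rho(\vb,\va)<\eta(k,\epsilon)\ \Longrightarrow\ \mathcal C(\va,\vb,\epsilon)\ \Longrightarrow\ \rho(\vb,\va)<\epsilon.
\]
Here $\eta(k,\epsilon)>0$ depends only on $k$ and $\epsilon$.
\end{lemma}

\begin{proof}
Put $t:=8/\epsilon$, $\gamma:=\epsilon^2/32$, $a_0:=1$, and $b_0:=1_n$. With $N:=n+k$, define linearly independent elements of $M_n\oplus M_k\subseteq M_N$ by
\[
c_0:=1_n\oplus0,\qquad c_i:=b_i\oplus t^{-1}e_{ii}\quad(1\le i\le k).
\]
Let $\kappa$ be the completely bounded norm of the linear map $c_i\mapsto a_i$. Thus $\kappa$ is the supremum of $\|\sum_{i=0}^ka_i\otimes y_i\|$ over all tuples of matrices satisfying
\begin{equation}\label{eq:admissible}
\Bigl\|\sum_{i=0}^kb_i\otimes y_i\Bigr\|\le1,\qquad\|y_i\|\le t\quad(1\le i\le k).
\end{equation}
Let $\mathcal C$ be the condition $\kappa<1+\gamma$.

\emph{The condition is c.e.} Any tuple satisfying \eqref{eq:admissible} has $\|y_i\|\le L:=1+kt$ for all $i\ge0$. Let $g_0,g_1,\dots$ be the generators of $\Free$, and put
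\[
z_i:=\tfrac L2(g_{2i}+g_{2i+1}),\quad Z:=\sum_ic_i\otimes z_i,\quad Y:=(Z^*Z-1)_+,\quad h:=N\sum_jY_{jj}.
\]
A positive $N\times N$ operator matrix is at most $N$ times its diagonal. So $Y\le1\otimes h$, and $Z^*Z\le1\otimes(1+h)$. The computable points $x_i:=z_i(1+h)^{-1/2}$ therefore satisfy $\|\sum c_i\otimes x_i\|\le1$, whence $\|\sum a_i\otimes x_i\|\le\kappa$.

Conversely, let $\vec y$ satisfy \eqref{eq:admissible}. Every contractive matrix is the average of two unitaries, so some finite-dimensional representation $\sigma$ of $\Free$ sends each $z_i$ to $y_i$. Then $\|(\id\otimes\sigma)(Z)\|\le1$, so $\sigma(h)=0$ and $\sigma(x_i)=y_i$. It follows that $\kappa=\|\sum a_i\otimes x_i\|$, which is the norm of a computable point of $A^\#\otimes\Free$.

\emph{The first implication.} If $\Phi$ is ucp and $\|\Phi(\vb)-\va\|<\eta$, then applying $\Phi\otimes\id$ in \eqref{eq:admissible} gives $\kappa\le1+kt\eta$. So we may take $\eta(k,\epsilon):=\gamma/(2kt)$.

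\emph{The second implication.} Suppose that $\kappa<1+\gamma$. By Wittstock's theorem, $c_i\mapsto a_i$ extends to a map $M_N\to B(H)$ with the same completely bounded norm. Its restriction $\Phi_0$ to $M_n\oplus0$ is unital, has $\kappa_0:=\|\Phi_0\|_{cb}\in[1,1+\gamma)$, and satisfies
\[
\|\Phi_0(b_i)-a_i\|\le\kappa/t\le\epsilon/4.
\]
By \cite[Theorem 8.4]{Paulsen}, we can write $\Phi_0=\kappa_0V^*\sigma(\cdot)W$ with $\sigma$ a unital representation and $V,W$ isometries. Then $V^*W=\kappa_0^{-1}1$, so $\|V-W\|^2=2-2/\kappa_0\le2\gamma=(\epsilon/4)^2$. The ucp map $V^*\sigma(\cdot)V$ is thus within $\epsilon/4+\gamma$ of $\Phi_0$. Hence $\rho(\vb,\va)\le\epsilon/2+\gamma<\epsilon$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $(b_i)$ be contractions in one algebra and $(v_i)$ unitaries in another. If $\rho(\vb_{\le k},\vv_{\le k})=0$ for all $k$, then $b_i\mapsto v_i$ extends to a $*$-homomorphism on $C^*(1,b_1,b_2,\dots)$.
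\end{lemma}

\begin{proof}
The ucp maps into $B(H)$ form a point-ultraweakly compact set, so one of them sends every $b_i$ to $v_i$. Now apply Fact \ref{fact:exact}(3).
\end{proof}

\subsection{Subquotients of the CAR algebra}

\begin{theorem}\label{thm:subquotient}
For a c.e.\ presentation $A^\#$, the following are equivalent:
\begin{enumerate}
\item $A$ is exact and $A^\#\otimes\Free$ is c.e.;
\item $A^\#$ is the image of a computable subalgebra of $\CAR$ under a computable $*$-homomorphism;
\item $A$ is exact and $A^\#\otimes C^\#$ is c.e.\ for every c.e.\ presentation $C^\#$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Search successively for rational $k$-tuples $\vb^{(k)}$ in $\bigcup_nM_{2^n}$ such that $\mathcal C(\vu_{\le k},\vb^{(k)},4^{-k})$ holds and $\|b_i^{(k)}-b_i^{(k-1)}\|<2^{4-k}$ for $i<k$. Once $\vb^{(k)}$ is found, Lemma \ref{lem:certificate} gives a ucp map into $B(H)$ that sends it within $4^{-k}$ of $\vu_{\le k}$. Lemma \ref{lem:step}, with $\eta=\eta(k+1,4^{-k-1})$, then shows that the next search succeeds. The case $k=0$ of that lemma covers the first search. The limits $b_i:=\lim_kb_i^{(k)}$ are uniformly computable, and $\rho(\vb_{\le k},\vu_{\le k})=0$ for all $k$. Lemma \ref{lem:hom} gives (2).

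Assume (2), with subalgebra $B$ and kernel $J$. Then $A$ is exact. The presentation $\CAR\otimes C^\#$ is a maximal tensor product, so it is c.e., as is its computable subalgebra $B\otimes C^\#$. Add to the latter the relations $x\otimes1=0$, where $x$ runs through the dense sequence in $J$ from Lemma \ref{lem:kernel}. By Facts \ref{fact:fox} and \ref{fact:exact}(2), the result is a c.e.\ presentation of $A\otimes C$. Generated points of $A^\#$ can be effectively approximated by images of generated points of $B$, so $A^\#\otimes C^\#$ is c.e.\ as well. This proves (3), which trivially implies (1).
\end{proof}

\subsection{Embeddings into $\Ot$}

The next lemma is a form of the perturbation argument of Kirchberg and Phillips \cite[Lemma 1.12]{KP}.

\begin{lemma}\label{lem:perturb}
If $\vv$ and $\vec w$ are tuples of unitaries in $\Ot$ with $\Delta(\vv,\vec w)<\delta$, then there is a unitary $z\in\Ot$ with $\|zv_iz^*-w_i\|<7\sqrt\delta$ for all $i$.
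\end{lemma}

\begin{proof}
Take a ucp map $\Ot\to B(H)$ sending $\vv$ within $\delta$ of $\vec w$. Compose it with ucp maps $B(H)\to M_m\to\Ot$ that nearly fix $\vec w$. Fact \ref{fact:O2}(4) then gives an isometry $s\in\Ot$ with $\|s^*v_is-w_i\|<\delta$ for all $i$. Since
\[
(v_is-sw_i)^*(v_is-sw_i)=2-2\operatorname{Re}(w_i^*s^*v_is),
\]
we have $\|v_is-sw_i\|\le\sqrt{2\delta}$. Likewise $\|v_i^*s-sw_i^*\|\le\sqrt{2\delta}$. With $p:=ss^*$, these two estimates bound the off-diagonal corners of $v_i$, so $\|[v_i,p]\|\le\sqrt{2\delta}$.

Identify $\Ot$ with the first factor of $\Ot\otimes\Ot$, and let $r_1,r_2$ be the generators of the second. The row $X:=(1-p+pr_1,\ sr_2)$ is a Cuntz pair. With $d_i:=\operatorname{diag}(v_i,w_i)$, we have
\[
v_iX-Xd_i=\bigl([v_i,p](r_1-1),\ (v_is-sw_i)r_2\bigr),
\]
which has norm at most $\sqrt{10\delta}$. By symmetry, there is a Cuntz pair $Y$ with $\|w_iY-Yd_i\|\le\sqrt{10\delta}$. The unitary $YX^*$ thus conjugates $v_i\otimes1$ to within $2\sqrt{10\delta}<7\sqrt\delta$ of $w_i\otimes1$.

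Finally, apply an isomorphism $\mu:\Ot\otimes\Ot\to\Ot$. The map $x\mapsto\mu(x\otimes1)$ is approximately inner by Fact \ref{fact:O2}(3), and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:left}
If $A^\#$ is computable, then the norms of generated points of $A^\#\otimes\Free$ are uniformly left-c.e.
\end{lemma}

\begin{proof}
The algebra $\Free$ is residually finite-dimensional \cite{Choi}. So $\|x\|=\sup_\sigma\|(\id\otimes\sigma)(x)\|$, where $\sigma$ ranges over finite-dimensional representations. It suffices to send the generators occurring in $x$ into computable dense sets of unitary matrices. The resulting norms in $M_n(A)$ are uniformly computable \cite[Proposition 1.7]{UHF}.
\end{proof}

\begin{theorem}\label{thm:embedding}
For a presentation $A^\#$, the following are equivalent, uniformly:
\begin{enumerate}
\item $A^\#$ embeds computably into $\Ot$;
\item $A$ is exact and $A^\#\otimes\Free$ is computable;
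\item $A^\#$ is effectively exact.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $A$ is exact and $A^\#$ is computable. Also $A^\#\otimes\Free$ embeds computably into the c.e.\ presentation $\Ot\otimes\Free=\Ot\otimes_{\max}\Free$, so it is c.e. Lemma \ref{lem:left} gives (2).

Assume (2), so that $A^\#$ is computable. Given $\va$ and $\epsilon$, we may rescale and assume that $\|\va\|<1$ and $\epsilon<1$. Search for $\vb$ with $\mathcal C(\va,\vb,\epsilon)$ and $\rho(\va,\vb)<\epsilon$. By Lemma \ref{lem:certificate}, any such $\vb$ has $\Delta(\va,\vb)<\epsilon$, and any rational $\vb$ sufficiently $\Delta$-close to $\va$ qualifies. As $A$ is exact, the search succeeds. This proves (3).

Assume (3). By what we have shown, $\Ot$ is effectively exact too. Hence $\Delta(\va,\vv)$ is computable for computable tuples $\va$ in $A^\#$ and $\vv$ in $\Ot$: replace both by $\Delta$-close matrix tuples. Search successively for $k$-tuples $\vv^{(k)}$ from a computable dense sequence of unitaries of $\Ot$ such that
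\[
\Delta(\vu_{\le k},\vv^{(k)})<4^{-k},\qquad\|v_i^{(k+1)}-v_i^{(k)}\|<7\cdot2^{-k}\quad(i\le k).
\]
To see that the searches succeed, fix any embedding $\iota:A\to\Ot$, using Fact \ref{fact:O2}(1). A close approximation to $\iota(u_1)$ serves as $\vv^{(1)}$. Given $\vv^{(k)}$, Lemma \ref{lem:perturb} gives a unitary $z$ with $\|z\iota(u_i)z^*-v_i^{(k)}\|<7\cdot2^{-k}$ for $i\le k$. A close approximation to $z\iota(\vu_{\le k+1})z^*$ then serves as $\vv^{(k+1)}$.

The limits $v_i:=\lim_kv_i^{(k)}$ are uniformly computable unitaries with $\Delta(\vu_{\le k},\vv_{\le k})=0$ for all $k$. Lemma \ref{lem:hom}, applied in both directions, shows that $u_i\mapsto v_i$ extends to an embedding, and this embedding is computable.
\end{proof}

\begin{corollary}\label{cor:jump}
Every computable presentation of an exact \cstar-algebra has a $\emptyset'$-computable embedding into $\Ot$, uniformly in a unital index.
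\end{corollary}

\begin{proof}
By Lemma \ref{lem:left}, $A^\#\otimes\Free$ is $\emptyset'$-computable. Run the searches in the last proof with oracle $\emptyset'$.
\end{proof}

\section{An exact algebra with no computable copy in $\Ot$}\label{sec:counter}

Let $\overline B$ denote the complex conjugate of an algebra $B$. For a finite tuple $\vec x$ in $B$, put
\[
\nu(\vec x):=\Bigl\|\sum_ix_i\otimes\overline{x_i}\Bigr\|_{B\otimes\overline B}.
\]
This number is preserved by embeddings and does not increase under $*$-homomorphisms, unital or not. If $B=M_m$, then $\sum x_i\otimes\overline{x_i}$ acts on $L^2(M_m,\tr)$ by $\xi\mapsto\sum x_i\xi x_i^*$, where $\tr$ is the normalized trace. Taking $\xi=1$ gives
\begin{equation}\label{eq:matrix}
\sum_i\tr(x_ix_i^*)\le\nu(\vec x).
\end{equation}
For a pair $\vec w$ of unitaries, write $\vec w^{\pm}:=(w_1,w_1^*,w_2,w_2^*)$. Let $R:=C^*_r(\F_2)$, with its standard pair of generators $\vec\lambda$.

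\begin{fact}\label{fact:free}
\leavevmode
\begin{enumerate}
\item $R$ is exact and not nuclear \cite{BO}. Its standard presentation is computable; see \cite{Goldbring}.
\item $\nu(\vec\lambda^{\pm})=2\sqrt3$, by Fell absorption and Kesten's theorem \cite{Kesten}.
\item There are pairs $\vec w^{(m)}$ of unitary matrices with $\|p(\vec w^{(m)})\|\to\|p(\vec\lambda)\|$ for every $*$-polynomial $p$ \cite{HT}.
\end{enumerate}
\end{fact}

Thus $\nu$ separates $\vec\lambda$ from all pairs of unitary matrices, although finitely many approximate norms cannot. Let $(p_j)$ list the rational $*$-polynomials in two variables.

\begin{lemma}\label{lem:blocks}
Uniformly in $n$ and an index for a c.e.\ set $W$, there is a computable presentation of an algebra $R_n^W$ by a pair $\vec w_n$ of unitaries such that:
\begin{enumerate}
\item if $n\notin W$, then $R_n^W=R$ and $\vec w_n=\vec\lambda$;
\item if $n\in W$, then $R^W_n$ is finite-dimensional;
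\item $\bigl|\|p_j(\vec w_n)\|-\|p_j(\vec\lambda)\|\bigr|<2^{-n}$ for $j\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $W$ so that $n$ can enter only at a stage $s\ge n$. If it enters at stage $s$, search for a pair $\vec w_n$ of computable unitary matrices with $|\|p_j(\vec w_n)\|-\|p_j(\vec\lambda)\||<2^{-s}$ for all $j\le s$. Such a pair exists by Fact \ref{fact:free}(3).

To approximate $\|p_j(\vec w_n)\|$ within $2^{-s}$, where $s\ge j$, run $s$ stages of the enumeration. If $n$ has appeared, use the matrices. Otherwise $\|p_j(\vec\lambda)\|$ is a valid approximation, whether or not $n$ appears later.
\end{proof}

We will build these algebras into one algebra so that the $n$-th of them can be recognized in every isomorphic copy. It will be labelled by the traces of two projections, which take the values $(1/n,1/n^2)$ on a parabola.

\begin{theorem}\label{thm:counter}
There is an exact \cstar-algebra $A$ with a computable presentation such that the following are equivalent for $X\subseteq\N$:
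\begin{enumerate}
\item some $X$-computable sequence in $\Ot$ generates a subalgebra isomorphic to $A$, not necessarily containing $1_{\Ot}$;
\item $X\ge_T\emptyset'$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The algebra.} For $n\ge1$, let $B_n:=M_n\otimes M_n\otimes R_n^{\emptyset'}$. In $\prod_nB_n$, put
\[
f_{ij}:=(e_{ij}\otimes1\otimes1)_n,\qquad g_{ij}:=(1\otimes e_{ij}\otimes1)_n,
\]
where $e_{ij}$ is read as $0$ in $M_n$ if $\max(i,j)>n$. Let $A$ be generated, and presented, by $1$, the $f_{ij}$, the $g_{ij}$, and the special points of the summands $B_n$.

Let $A_N$ be generated by $1$, by $B_1,\dots,B_N$, and by the $f_{ij},g_{ij}$ with $i,j\le N$. Then
\[
A_N\cong B_1\oplus\cdots\oplus B_N\oplus\bigl((M_N\oplus\C)\otimes(M_N\oplus\C)\bigr),
\]
and every coordinate $n>N$ is faithful on the last summand. So the norm of an element of $A_N$ is the largest norm of its first $N+1$ coordinates. Hence the presentation is computable. The $A_N$ are exact and increasing, so $A$ is exact. Corollary \ref{cor:jump} now shows that (2) implies (1).

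\emph{Its traces.} Consider the projections $q:=f_{11}$ and $q':=f_{11}g_{11}$. We claim that $n\in\emptyset'$ if and only if $A$ has a tracial state $\tau$ with
\begin{equation}\label{eq:trace}
\tau(q)=\frac1n,\qquad\tau(q')=\frac1{n^2},\qquad\sum_i\tau(x_ix_i^*)\le\nu(\vec x)\ \text{ for all tuples }\vec x.
\end{equation}
The last condition comes from the theory of amenable traces \cite[Section 6.2]{BO}.

If $n\in\emptyset'$, map $A$ onto $B_n$, embed $B_n$ into a matrix algebra, and take the normalized trace. This satisfies \eqref{eq:trace} by \eqref{eq:matrix}.

Conversely, let $\tau$ satisfy \eqref{eq:trace}. Let $z_m$ be the unit of $B_m$ and put $c_m:=\tau(z_m)$. Then $\tau(qz_m)=c_m/m$ and $\tau(q'z_m)=c_m/m^2$. With $y:=1-z_1-\dots-z_N$, the projections $f_{11}y,\dots,f_{NN}y$ are orthogonal and equivalent. So $\tau(q'y)\le\tau(qy)\le1/N$. Letting $N\to\infty$, we get $\tau(q)=\sum_mc_m/m$ and $\tau(q')=\sum_mc_m/m^2$. Therefore
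\[
0=\tau(q')-\frac2n\tau(q)+\frac1{n^2}=\sum_mc_m\Bigl(\frac1m-\frac1n\Bigr)^2+\frac1{n^2}\Bigl(1-\sum_mc_m\Bigr).
\]
All terms on the right are nonnegative, so $c_n=1$. If $n\notin\emptyset'$, apply \eqref{eq:trace} to the copy of $\vec\lambda^\pm$ in $B_n$. This gives $4\le2\sqrt3$, which is false. The claim follows.

\emph{Decoding.} Assume (1), and identify $A$ with the subalgebra in question. Let $(y_j)$ list the rational $*$-polynomials in the given sequence. Their norms are $X$-computable, and so is $\nu$ on tuples of them. Indeed, the conjugate-linear automorphism of $\Ot$ fixing its generators identifies $\Ot\otimes\overline{\Ot}$ with $\Ot\otimes\Ot$, which is computable by Lemma \ref{lem:categorical}.

Functional calculus applied to suitable self-adjoint $y_j$ gives $X$-computable projections in $A$ at distance less than $1$ from $1_A$, $q$, and $q'$. The first equals $1_A$. The others are unitarily equivalent to $q$ and $q'$, so they may replace $q$ and $q'$ in \eqref{eq:trace}. This choice uses only finitely much information.

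Encode a functional $\tau$ by the sequence $(\tau(y_j))_j$ in a product of closed discs with $X$-computable integer radii $r_j\ge\|y_j\|$. The tracial states satisfying \eqref{eq:trace} are cut out by the following conditions:
\begin{itemize}
\item $\mathbb Q(i)$-linearity, $|\tau(y_j)|\le\|y_j\|$, and $\tau(y_jy_l)=\tau(y_ly_j)$;
\item the inequality in \eqref{eq:trace} for tuples of the $y_j$;
\item the prescribed values at the three projections, each expressed by requiring the value at a $2^{-m}$-approximation to be correct within $2^{-m}$, for every $m$.
\end{itemize}
These are closed conditions whose failure is $X$-c.e., uniformly in $n$. By effective compactness of the product, the set of $n$ for which they have no solution is $X$-c.e. By the claim, the complement of $\emptyset'$ is $X$-c.e. Hence $\emptyset'\le_TX$.
\end{proof}

Together with Theorem \ref{thm:nuclear}, this gives:

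\begin{corollary}
There is a computably presentable exact \cstar-algebra none of whose presentations embeds computably into a computable presentation of a nuclear \cstar-algebra.
\end{corollary}

\section{$\Pi^0_2$- and $\Pi^0_3$-completeness}\label{sec:complete}

A property is \emph{$\Pi^0_m$-complete within} a class of indices if it agrees on that class with a $\Pi^0_m$ set, and every $\Pi^0_m$ set reduces to it by a computable function with values in the class. The reductions below produce unital indices. The upper bounds need neither a unit nor an index for it, since we may pass uniformly to $A^+$ without affecting nuclearity or exactness.

\subsection{Nuclearity}

\begin{theorem}\label{thm:pi2}
Nuclearity is $\Pi^0_2$-complete within the class of computable presentations, and within the class of c.e.\ presentations.
\end{theorem}

\begin{proof}
The statement that the procedure of Proposition \ref{prop:search} completes every stage is $\Pi^0_2$. This gives both upper bounds.

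For hardness, given $e$, let $W:=\{n:|W_e|>n\}$. The unitization of the $c_0$-sum $\bigoplus_nR_n^W$ has a computable presentation, uniformly in $e$. If $W_e$ is infinite, then $W=\N$ and this algebra is AF. Otherwise it has $R$ as a quotient and is not nuclear. The set of $e$ with $W_e$ infinite is $\Pi^0_2$-complete, so we are done.
\end{proof}

Being an index of a computable presentation, or of a c.e.\ presentation, is itself $\Pi^0_2$ \cite[Theorem 12.1]{AF}. So the index sets $\Nuc$ and $\Nuc'$ of \cite{EGMM} are both $\Pi^0_2$-complete.

\subsection{Exactness}

\begin{theorem}\label{thm:pi3}
Exactness is $\Pi^0_3$-complete within the class of computable presentations.
\end{theorem}

\begin{proof}
For computable $A^\#$, Lemma \ref{lem:left} shows that the condition $\mathcal C$ of Lemma \ref{lem:certificate} is $\emptyset'$-c.e., uniformly. The algebra $A$ is exact if and only if, for every tuple $\va$ of generated points with $\|\va\|<1$ and every rational $\epsilon\in(0,1)$, there is $\vb$ with $\mathcal C(\va,\vb,\epsilon)$ and $\rho(\va,\vb)<\epsilon$. This is $\Pi^0_2$ relative to $\emptyset'$, and hence $\Pi^0_3$.

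For hardness, let $W$ be c.e., and let $S^W\subseteq\prod_nR_n^W$ be presented by the pair of unitaries $\vec w:=(\vec w_n)_n$. By Lemma \ref{lem:blocks}(3), the norms $\|p_j(\vec w)\|=\sup_n\|p_j(\vec w_n)\|$ are computable, uniformly in $j$ and an index for $W$. If $W$ is finite, then $S^W$ embeds into the direct sum of $R$ and a finite-dimensional algebra, so it is exact.

If $W$ is infinite, then $S:=S^W$ is not exact, by an argument going back to Wassermann \cite{Wassermann}. By Lemma \ref{lem:blocks}(3), $\vec w\mapsto\vec\lambda$ defines a surjection $S\to R$ whose kernel $J$ consists of null sequences. Suppose that $S$ is exact. Two applications of Fact \ref{fact:exact}(2) show that the kernel of $S\otimes\overline S\to R\otimes\overline R$ is $J\otimes\overline S+S\otimes\overline J$. The images in $R_n^W\otimes\overline{R_n^W}$ of any element of this kernel tend to $0$ in norm. Hence
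\[
\limsup_n\nu(\vec w_n^{\pm})\le\nu(\vec\lambda^\pm)=2\sqrt3.
\]
But $\nu(\vec w_n^\pm)\ge4$ for every $n\in W$ by \eqref{eq:matrix}, a contradiction.

Every $\Pi^0_3$ set has the form $\{e:W_{f(e,i)}\text{ is finite for all }i\}$ with $f$ computable. The unitization of $\bigoplus_iS^{W_{f(e,i)}}$ has a computable presentation, uniformly in $e$. It is exact if and only if every summand is exact, that is, if and only if $e$ lies in the given set.
\end{proof}

\end{document}
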